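\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{braket}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Exact and exponentially accurate dark states\\ in central spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dark state is an eigenstate that factorises between a central spin and its bath. In the integrable $XY$ model with a spin-$1/2$ centre, such states are known to require one of finitely many in-plane magnetic fields. We classify them for every central spin and all bilinear couplings, integrable or not. For integer central spin the $XY$ model has a further family, present for every field that lies in the plane. We also prove that a large $XY$ bath supports states that are dark up to an exponentially small error throughout an explicit convex region of fields. For integrable couplings this error is determined up to a constant factor.
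\end{abstract}

\section{Introduction}

Central spin models describe a distinguished spin, such as that of an electron in a quantum dot, interacting with a bath of surrounding spins. Entanglement with the bath causes the central spin to decohere. Eigenstates that are free of this entanglement, the dark states, are therefore of interest for quantum control and quantum memories \cite{til03}.

Much of the theory has been developed alongside integrability. For an out-of-plane field, the dark states of the $XX$ model were constructed for a spin-$1/2$ centre in \cite{vcc20} and for higher central spin in \cite{wgl20,tlpcc23}. Their persistence under perturbations was studied in \cite{vcppc20}. For a tilted field, numerical work found that they reappear at strong coupling, both for spin $1/2$ \cite{df22} and for spin $1$ \cite{nmf24}. Van Tonder and Links \cite{vl25} then showed that the integrable spin-$1/2$ $XY$ model of \cite{vl23} has exact dark states only for a discrete set of in-plane fields. They asked whether dark states exist at special fields for a spin-$1$ centre, and raised the problem of measuring how far a bright state is from a product.

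Here we remove the restrictions on the central spin and on the couplings, which settles the spin-$1$ question. We then determine what happens between the special fields. Several ingredients come from earlier work. The site-by-site diagonalisation of the supercharge is used in \cite{vl25}, and the supersymmetric structure in \cite{vcc20,vl23}. The central spin states in the new family are the squeezed states of \cite{ap90}. Accurate approximate null vectors of non-normal operators, and the representation of a resolvent as an integral of an exponential, are familiar from the theory of pseudospectra \cite{te05}. In particular, such vectors are known for a single large spin \cite{bu03,tc04}, which corresponds to a homogeneous bath. Our estimates allow inhomogeneous baths and, for integrable couplings, are two-sided.

The results are stated in Sect.~\ref{sec:overview}. In Sect.~\ref{sec:arbitrary} we find the possible forms of a dark state for an arbitrary bath, and in Sect.~\ref{sec:dark} we construct them for spin baths. Large baths are treated in Sect.~\ref{sec:emergence}. Sect.~\ref{sec:conclusion} concludes, and the Appendix supplies the proofs of two analytic statements.

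\section{Overview of main results}\label{sec:overview}

Let $\vec S_0,\dots,\vec S_L$ be spins of arbitrary lengths $s_j\geq 1/2$. Set $N_s=\sum_{j=1}^L2s_j$, and let $D=\prod_{j=1}^L(2s_j+1)$ be the dimension of the bath. We consider
\begin{equation}\label{H}
H=\vec S_0\cdot\vec h,\qquad \vec h=\vec B+\sum_{j=1}^LJ_j\vec S_j,
\end{equation}
where the $J_j$ are real $3\times3$ matrices. The dot product is extended bilinearly to $\mathbb C^3$. A dark state is a non-zero eigenvector $\chi\otimes\psi$, with $\chi$ a central spin state and $\psi$ a bath state.

\paragraph{Result 1.} \emph{Let the components of $\vec h$ be any Hermitian operators on a finite-dimensional bath. A non-zero product $\chi\otimes\psi$ is an eigenstate of $\vec S_0\cdot\vec h$ if and only if it has one of the following forms.}
\begin{enumerate}
\item[(i)] Decoupled: \emph{$\vec h\,\psi=\vec c\,\psi$ for some $\vec c\in\mathbb R^3$, and $\chi$ is an eigenvector of $\vec c\cdot\vec S_0$.}
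\item[(ii)] Coherent: \emph{for some right-handed orthonormal frame $\vec e_1,\vec e_2,\vec n$ and some $\lambda\in\mathbb R$,
\[
\vec n\cdot\vec S_0\,\chi=s_0\chi,\qquad (\vec e_1+i\vec e_2)\cdot\vec h\,\psi=0,\qquad \vec n\cdot\vec h\,\psi=\lambda\psi .
\]
The energy is $s_0\lambda$.}
\item[(iii)] Polar: \emph{$s_0$ is an integer and, for some $\vec a\in\mathbb C^3$ with $\vec a\cdot\vec a\neq0$,
\[
\vec a\cdot\vec S_0\,\chi=0,\qquad (\vec a\times\vec h)\,\psi=0 .
\]
The energy is zero, and $\chi=\chi_{\vec a}$ is unique up to scale.}
\end{enumerate}

For the Hamiltonian (\ref{H}) the bath states in all three cases are constructed in Sect.~\ref{sec:dark}. The $XY$ model has $J_j=2\,\mathrm{diag}(X_j,Y_j,0)$, so that
\[
H=B^zS_0^z+S_0^-A^++S_0^+A^-,\qquad A^\pm=\frac{B^x\pm iB^y}{2}+\sum_{j=1}^L(X_jS_j^x\pm iY_jS_j^y).
\]
The integrable family of \cite{vl23,vl25} is $X_j^2=\epsilon_j-\beta$, $Y_j^2=\epsilon_j+\beta$, with distinct $\epsilon_j>|\beta|$.

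\paragraph{Result 2.} \emph{For any $s_0$ and any real $X_j,Y_j$, the dark states of the $XY$ model are the decoupled states together with the following.}
\begin{enumerate}
\item[(a)] \emph{The states $\ket{\pm s_0}\otimes\psi$ with $A^\pm\psi=0$. These exist if and only if
\begin{equation}\label{condition}
B^x+iB^y+2\sum_{j=1}^Lm_j\sqrt{X_j^2-Y_j^2}=0
\end{equation}
for some $m_j\in\{-s_j,\dots,s_j\}$.}
\item[(b)] \emph{For integer $s_0$ and $B^z=0$, the states $\chi_{\vec a}\otimes\psi$ with $\vec a=(a^x,a^y,0)$, $\vec a\cdot\vec a\neq0$ and $(a^yh^x-a^xh^y)\psi=0$.}
\end{enumerate}
\emph{If all $X_jY_j\neq0$, decoupled states exist if and only if every maximal set of sites sharing a value of $(X_j^2,Y_j^2)$ supports a singlet.}

\emph{For integer $s_0$ and $B^z=0$ there are dark states for every $B^x,B^y$. For almost all couplings and in-plane fields, also within the integrable family, the zero-energy eigenspace then has dimension $D$ and is spanned by dark states.}

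\medskip
In the integrable family with $\beta>0$ there are no decoupled states, and (\ref{condition}) becomes
\begin{equation}\label{old}
B^x=0,\qquad B^y=(2M-N_s)\sqrt{2\beta},\qquad M\in\{0,\dots,N_s\}.
\end{equation}
For $s_0=1/2$ this is the result of \cite{vl25}. For $s_0=1$ the same fields support dark states, and no others do when $B^z\neq0$. When $B^z=0$, dark states generically span a third of the whole Hilbert space.

To measure the failure of (\ref{condition}), let
\[
\sigma=\min_{\|\psi\|=1}\|A^+\psi\|
\]
be the least singular value of $A^+$. A minimiser gives a product state $\Psi=\ket{s_0}\otimes\psi$ with $\|(H-s_0B^z)\Psi\|=\sqrt{2s_0}\,\sigma$. Hence, for every central spin,
\begin{equation}\label{lifetime}
\|e^{-iHt}\Psi-e^{-is_0B^zt}\Psi\|\leq\sqrt{2s_0}\,\sigma|t| .
\end{equation}
For $s_0=1/2$ we have $\{H,S_0^z\}=B^z/2$, and the least eigenvalue of $H^2$ is $(B^z)^2/4+\sigma^2$. Thus, for $B^z\neq0$,
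\begin{equation}\label{polarisation}
\max_{\text{eigenstates}}|\langle S_0^z\rangle|=\frac12\left(1+\frac{4\sigma^2}{(B^z)^2}\right)^{-1/2}.
\end{equation}
The smaller Schmidt weight of a maximising eigenstate is then at most $\sigma^2/(B^z)^2$.

For the next two results, the $|X_j|$ and $|Y_j|$ lie in a fixed compact subinterval of $(0,\infty)$, the $s_j$ are bounded, and $\delta\in(0,1)$ is fixed. Constants depend only on these data, and in Result 4 also on $\gamma$. Put
\[
b=(b_1,b_2)=\tfrac12(|B^x|,|B^y|),\qquad
K=\Big\{\sum_{j=1}^Ls_j(X_j\alpha_j,\,Y_j\alpha_j'):\ \alpha_j^2+\alpha_j'^2\leq1\Big\}\subset\mathbb R^2 .
\]
The set $K$ is a sum of ellipses, with linear size of order $L$.

\paragraph{Result 3.} \emph{One always has $\sigma\geq\mathrm{dist}(b,K)$. There are $c>0$ and $L_0$ such that $\sigma\leq e^{-cL}$ whenever $b\in(1-\delta)K$ and $L\geq L_0$.}

\medskip
Now let $Y_j^2-X_j^2=\gamma^2$ for all $j$, with $\gamma=\sqrt{2\beta}\geq0$ fixed. The case $\beta<0$ follows by exchanging the axes. Define
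\begin{gather}
\tilde x=\frac{\sin(\gamma x/2)}{\gamma},\qquad \tilde y=\frac{\sinh(\gamma y/2)}{\gamma},\qquad r(x,y;X,Y)=2\arsinh\sqrt{X^2\tilde x^2+Y^2\tilde y^2},\label{r}\\
\Phi(x,y)=\sum_{j=1}^Ls_j\,r(x,y;X_j,Y_j)-b_1x-b_2y,\label{Phi}
\end{gather}
and $\Sigma=\{0\leq x\leq\pi/\gamma,\ y\geq0\}\setminus\{0\}$. For $\gamma=0$ we read $\tilde x=x/2$, $\tilde y=y/2$ and $\pi/\gamma=\infty$. Let
\[
d=\min_{0\leq M\leq N_s}\big|b-\big(0,\gamma(M-N_s/2)\big)\big|,
\]
which is half the distance from the in-plane field to the set (\ref{old}).

\paragraph{Result 4.} \emph{Suppose that $b\in(1-\delta)K$ and $|b-(0,\gamma N_s/2)|\geq\delta L$. Then $\Phi$ has exactly one critical point in $\Sigma$. Let $\mathcal I$ be its critical value. There are $c,C>0$ and $L_0$ such that, for $L\geq L_0$, we have $\mathcal I\geq cL$ and}
\begin{equation}\label{sharp}
c\,\sqrt L\,\min(1,d)\,e^{-\mathcal I}\ \leq\ \sigma\ \leq\ C\,\sqrt L\,\min(1,d)\,e^{-\mathcal I}.
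\end{equation}

The condition (\ref{old}) therefore marks the zeros of the prefactor of a quantity that is already exponentially small. This resembles the quenching of spin tunnelling at special fields \cite{g93}.

\section{Dark states for an arbitrary bath}\label{sec:arbitrary}

We prove Result 1. Normalise $\psi$, complete it to an orthonormal basis $\{\psi,\phi_1,\phi_2,\dots\}$, and expand
\begin{equation}\label{expand}
\vec h\,\psi=\vec c\,\psi+\sum_l\vec a_l\,\phi_l,\qquad \vec c\in\mathbb R^3,\quad\vec a_l\in\mathbb C^3 .
\end{equation}
Then $\chi\otimes\psi$ has energy $E$ exactly when
\[
\vec c\cdot\vec S_0\,\chi=E\chi,\qquad \vec a_l\cdot\vec S_0\,\chi=0\quad\text{for all }l .
\]
If every $\vec a_l$ vanishes, this is case (i). Otherwise let $\mathcal U$ be the space of all $\vec v\in\mathbb C^3$ for which $\chi$ is an eigenvector of $\vec v\cdot\vec S_0$. It contains $\vec c$ and every $\vec a_l$.

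Suppose first that $\mathcal U$ contains a non-zero $\vec v$ with $\vec v\cdot\vec v=0$. The real and imaginary parts of $\vec v$ are orthogonal and of equal length, so $\vec v\propto\vec e_1+i\vec e_2$ for an orthonormal pair. Thus $\vec v\cdot\vec S_0$ is a raising operator along $\vec n=\vec e_1\times\vec e_2$, and $\chi$ is the highest weight state. For this state the real vectors in $\mathcal U$ are the multiples of $\vec n$, and $\vec a_l\cdot\vec S_0\chi=0$ forces $\vec a_l\propto\vec e_1+i\vec e_2$. Substituting in (\ref{expand}) gives case (ii).

If there is no such $\vec v$, then $\mathcal U$ is one-dimensional, since every complex plane contains a non-zero null vector. So $\mathcal U=\mathbb C\vec a$, where $\vec a\cdot\vec a\neq0$ and $\vec a\cdot\vec S_0\chi=0$. The operator $\vec a\cdot\vec S_0$ is conjugate to $\sqrt{\vec a\cdot\vec a}\,S_0^z$. It has a kernel only for integer $s_0$, and the kernel is then one-dimensional. All coefficients in (\ref{expand}) are parallel to $\vec a$, which gives case (iii).

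Conversely, case (i) is clearly an eigenstate. For case (ii), write $H$ in the frame $\vec e_1,\vec e_2,\vec n$. Its two flip terms annihilate $\chi$ and $\psi$ respectively. In case (iii) we have $\vec h\,\psi=\vec a\,\phi$ for some bath vector $\phi$, so $H\chi\otimes\psi=(\vec a\cdot\vec S_0\chi)\otimes\phi=0$.

\section{The dark states of spin baths}\label{sec:dark}

\subsection{Linear bath operators}\label{sec:linear}

Consider $P=\sum_j\vec v_j\cdot\vec S_j$ with $\vec v_j\in\mathbb C^3$. Put $\mu_j=\sqrt{\vec v_j\cdot\vec v_j}$, and let $\mathcal Z$ be the set of sites with $\vec v_j\neq0$ and $\mu_j=0$. The group $SO(3,\mathbb C)$ acts transitively on the non-zero vectors with a given square. An invertible product of single-site operators therefore conjugates $P$ to
\[
\sum_{j\notin\mathcal Z}\mu_jS_j^z+\sum_{j\in\mathcal Z}S_j^+ .
\]
The first sum is diagonal, and the second is nilpotent and commutes with it. Hence the eigenvalues of $P$, with algebraic multiplicity, are the numbers $\sum_jm_j\mu_j$. In the conjugated form, the eigenspace for $\mu$ is spanned by the vectors
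\[
\Big(\bigotimes_{j\notin\mathcal Z}\ket{m_j}\Big)\otimes\psi_{\mathcal Z},\qquad \sum_{j\notin\mathcal Z}m_j\mu_j=\mu,
\]
where $\psi_{\mathcal Z}$ is a highest weight vector for the total spin of $\mathcal Z$.

\subsection{Decoupled states}\label{sec:decoupled}

Call two sites with couplings of rank at least two equivalent if $J_k=J_jO$ for some $O\in SO(3)$. Rotate the bath spins so that equivalent sites have equal couplings. We claim that the joint eigenvectors of $\vec h$ are exactly the vectors which are singlets on every equivalence class and joint eigenvectors of $\sum_{\mathrm{rank}\,J_j\leq1}J_j\vec S_j$. The components of this last operator are simultaneously diagonal in a product basis.

Sufficiency is clear. For necessity we use Goursat's argument. Let $\mathfrak g\subset\bigoplus_j\mathfrak{su}(2)$ be the real Lie algebra generated by the components of $i(\vec h-\vec B)$. It is the direct sum of its centre and of simple ideals, and a joint eigenvector is annihilated by these ideals. If $J_j$ has rank at most one, the projection $\pi_j$ to site $j$ has abelian image and kills every simple ideal. Otherwise $\pi_j$ is onto. It is then an isomorphism on exactly one simple ideal, and vanishes on the other ideals and on the centre. Two sites select the same ideal precisely when their projections differ by an automorphism of $\mathfrak{su}(2)$, that is, when they are equivalent. The simple ideals are therefore generated by the total spins of the classes, which proves the claim.

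\subsection{The $XY$ model}

We prove Result 2. Since $h^z=B^z$, the expansion (\ref{expand}) has $c^z=B^z$ and $a_l^z=0$. Consider a dark state that is not decoupled, so that some $\vec a_l\neq0$. In the coherent case $\vec e_1+i\vec e_2$ lies in the $xy$-plane. Hence $\vec n$ is along the $z$-axis, which gives (a). In the polar case $\vec a$ lies in the $xy$-plane and $\vec c$ is parallel to it. Hence $B^z=0$, which gives (b). Conversely, (a) and (b) are instances of (ii) and (iii).

Applying Sect.~\ref{sec:linear} to $A^+$ gives (\ref{condition}), together with a basis of the kernel. The same condition holds for $A^-=(A^+)^\dagger$. The statement on decoupled states follows from Sect.~\ref{sec:decoupled}, because for $X_jY_j\neq0$ equivalence means equality of $(X_j^2,Y_j^2)$.

Now let $s_0$ be an integer and $B^z=0$. By Sect.~\ref{sec:linear},
\begin{equation}\label{pencil}
\det(ph^x+qh^y)=\prod_{m_1,\dots,m_L}\Big(pB^x+qB^y+2\sum_jm_j\sqrt{p^2X_j^2+q^2Y_j^2}\Big).
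\end{equation}
This is a homogeneous polynomial of degree $D$ in $(p,q)$, so it has a zero on the complex projective line. Each zero gives a zero-energy dark state. The state has type (a) if $p^2+q^2=0$, and otherwise has type (b) with $\vec a=(-q,p,0)$.

If the polynomial has $D$ simple zeros, the corresponding bath vectors are eigenvectors of a regular matrix pencil with distinct eigenvalues. They are linearly independent, and hence so are the dark states. These states span $\ker H$ provided that $\dim\ker H\leq D$. Each of these two conditions is the non-vanishing of an analytic function of the parameters. Both parameter domains are connected, so it suffices to find one point of the integrable family where both conditions hold.

Take $B^x\neq0=B^y$, and small $X_j=Y_j$ that are linearly independent over $\mathbb Q$. Apart from a possible single factor $pB^x$, the product (\ref{pencil}) splits into the quadratics
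\[
p^2(B^x)^2-4(p^2+q^2)\Big(\sum_jm_jX_j\Big)^2,
\]
one for each pair $\pm(m_1,\dots,m_L)\neq0$. All the zeros are distinct. Moreover $H$ is close to $B^xS_0^x$, whose kernel has dimension $D$, so $\dim\ker H\leq D$. This completes the proof.

For the $XX$ model with distinct positive couplings, Result 2 shows that there is no dark state when $B^z$ and the in-plane field are both non-zero. In this setting the states observed in \cite{df22,nmf24} are never exact products at finite coupling.

\subsection{General couplings}

In cases (ii) and (iii), $\psi$ is a joint eigenvector of $\vec u\cdot\vec h$ and $\vec v\cdot\vec h$ with $\vec u$ real. In case (ii) take $\vec u=\vec n$ and $\vec v=\vec e_1+i\vec e_2$, with eigenvalues $(\lambda,0)$. In case (iii) take a basis of the plane orthogonal to $\vec a$, which always contains a non-zero real vector, with eigenvalues $(0,0)$. After rotating each bath spin,
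\begin{align*}
\vec u\cdot\vec h&=\vec u\cdot\vec B+\sum_j\omega_jS_j^z,\qquad \omega_j=|J_j^T\vec u|,\\
\vec v\cdot\vec h&=\vec v\cdot\vec B+\sum_{\omega_j>0}(p_jS_j^++q_jS_j^-+t_jS_j^z)+P_0 .
\end{align*}
Here $P_0$ is a linear operator on the sites with $\omega_j=0$, and is covered by Sect.~\ref{sec:linear}.

Group the other sites into blocks $C$ according to the triple $(\omega_j,t_j,p_jq_j)$, and according to which of $p_j,q_j$ vanish. Define spaces $\mathcal N_C(m)$, on which $\sum_{j\in C}S_j^z=m$, by the following table. Singlets and weights refer to the total spin of $C$.
\begin{center}
\begin{tabular}{|c|l|}
\hline
Block & $\mathcal N_C(m)$\\ \hline
$p_j\neq0,\ q_j\neq0$ & $\prod_jp_j^{S_j^z}$ applied to the singlets ($m=0$ only)\\
$p_j\neq0,\ q_j=0$ & $\prod_jp_j^{S_j^z}$ applied to the highest weight vectors of weight $m$\\
$p_j=0,\ q_j\neq0$ & $\prod_jq_j^{-S_j^z}$ applied to the lowest weight vectors of weight $m$\\
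$p_j=q_j=0$ & all vectors of weight $m$\\ \hline
\end{tabular}
\end{center}
We claim that the joint eigenspace with eigenvalues $(\lambda,0)$ is
\begin{equation}\label{general}
\bigoplus\Big(\bigotimes_C\mathcal N_C(m_C)\Big)\otimes\ker(P_0-\mu),
\end{equation}
where the sum runs over the $(m_C)$ and $\mu$ that satisfy
\[
\vec u\cdot\vec B+\sum_C\omega_Cm_C=\lambda,\qquad \vec v\cdot\vec B+\sum_Ct_Cm_C+\mu=0 .
\]

To prove this, note that the operators having $\psi$ as an eigenvector form an algebra. Suppose $U$ and $V$ belong to it, and $V$ is a sum of eigenvectors of $\mathrm{ad}\,U$ with distinct eigenvalues. Then each summand belongs to it, by Lagrange interpolation. Taking $U=\vec u\cdot\vec h$ and $V=\vec v\cdot\vec h$ shows that the algebra contains $\sum t_jS_j^z+P_0$, as well as $\sum p_jS_j^+$ and $\sum q_jS_j^-$ restricted to each value of $\omega_j>0$. Taking $U=\sum t_jS_j^z+P_0$ splits the latter two sums according to $t_j$. The commutator of a resulting pair is $2\sum p_jq_jS_j^z$, which splits that pair according to $p_jq_j$.

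Thus $\psi$ is an eigenvector of $\sum_{j\in C}p_jS_j^+$ and $\sum_{j\in C}q_jS_j^-$ for every block. These operators are nilpotent, so they annihilate $\psi$. The similarity transformations in the table turn them into multiples of the total raising and lowering operators of $C$. Their joint kernel is therefore $\bigoplus_m\mathcal N_C(m)$. On the tensor product of these kernels the two eigenvalue equations reduce to the stated linear conditions, which proves (\ref{general}).

As an example, add to the integrable $XY$ model with $\beta\neq0$ a uniform non-zero coupling $S_0^z\sum_jS_j^z$, and take $\vec n$ along $z$. The whole bath is then one block, with $p_jq_j=X_j^2-Y_j^2=-2\beta$. Dark states with this orientation exist only for $B^x=B^y=0$, where there is one for each singlet of the bath.

\section{Emergence of dark states in a large bath}\label{sec:emergence}

\subsection{The exponential of the supercharge}

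Rotations of the bath spins by $\pi$, together with taking the adjoint, show that $\sigma$ is unchanged when the sign of any one of $X_j,Y_j,B^x,B^y$ is reversed. We may therefore take $X_j,Y_j>0$ and replace $A^+$ by
\[
A=z+\sum_jA_j,\qquad z=-b_1+ib_2,\qquad A_j=X_jS_j^x+iY_jS_j^y .
\]
We identify $w=x+iy$ with the point $(x,y)$. The starting point is the exact formula
\begin{equation}\label{norm}
\|e^{wA}\|=e^{\Phi(w)},
\end{equation}
with $\Phi$ as in (\ref{Phi}). It holds for arbitrary couplings if $\gamma^2=Y^2-X^2$ is used site by site in (\ref{r}), where only $\gamma^2$ enters.

To see this, first take $s_j=1/2$ and $\gamma>0$. Then $A_j^2=-\gamma^2/4$, and so
\[
e^{wA_j}=\cos\frac{\gamma w}{2}+\frac2\gamma\sin\frac{\gamma w}{2}\,A_j,\qquad
\tfrac12\,\mathrm{tr}\big[(e^{wA_j})^\dagger e^{wA_j}\big]=1+2X_j^2\tilde x^2+2Y_j^2\tilde y^2=\cosh r .
\]
The trace identity extends to all couplings by analyticity. The determinant is one, so the singular values are $e^{\pm r/2}$. Spin $s_j$ is the $2s_j$-th symmetric power, on which the norm is $e^{s_jr}$. Multiplying over the sites gives (\ref{norm}).

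As the logarithm of the norm of a holomorphic matrix function, $r$ is subharmonic. In polar coordinates $w=\tau e^{i\theta}$, expansion of (\ref{r}) gives
\begin{equation}\label{small}
r=k\tau-\frac{X^2Y^2}{24k}\tau^3+O(\tau^5),\qquad k=\sqrt{X^2\cos^2\theta+Y^2\sin^2\theta}.
\end{equation}
This is a convergent series, uniformly in $\theta$ and in the allowed couplings.

\subsection{A saddle point estimate}\label{sec:saddle}

If a uniform bound in Result 3 or 4 were false, it would fail along a sequence with $L\to\infty$. By compactness we could pass to a subsequence on which
\[
\nu_L=\frac1L\sum_js_j\,\delta_{(X_j,Y_j)}\to\nu\quad\text{weakly},\qquad b/L\to\bar b .
\]
It therefore suffices to prove the bounds along each such convergent sequence. Set
\[
R_\nu(w)=\int r\,d\nu,\qquad \varphi(w)=R_\nu(w)-\bar b\cdot w .
\]
Then $\Phi/L\to\varphi$ locally uniformly. Let $K_\nu$ be the convex set with support function $\int k\,d\nu$. Since $K=LK_{\nu_L}$ and $b\in(1-\delta)K$, the point $\bar b$ lies in the interior of $K_\nu$.

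Let $w_*$ be a critical point of $\varphi$ at which $r>0$ for all allowed couplings. Call a smooth arc from $w_0$ to $w_1$ \emph{admissible} if the restriction of $\varphi$ to it attains its maximum only at the interior point $w_*$, and has negative second derivative there. Put
\begin{equation}\label{W}
W=\int_{w_0}^{w_1}e^{wA}\,dw,\qquad\text{so that}\qquad AW=e^{w_1A}-e^{w_0A}.
\end{equation}
In Appendix~\ref{app:laplace} we prove the following. \emph{If there is an admissible arc, then for large $L$ the function $\Phi$ has a critical point $w_L\to w_*$, and}
\begin{equation}\label{laplace}
\|W\|\asymp L^{-1/2}e^{\Phi(w_L)} .
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants. The estimate holds for any convergent sequence of baths with at most $L$ sites and $\nu\neq0$, and for either sign of $b_1$ and $b_2$.

\subsection{Arbitrary couplings}

We prove Result 3. For a unit vector $\psi$, the point $(\langle S_j^x\rangle,\langle S_j^y\rangle)$ lies in the disc of radius $s_j$. Hence $\|A\psi\|\geq|\braket{\psi|A|\psi}|\geq\mathrm{dist}(b,K)$.

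For the upper bound take a convergent sequence, and write $e_\theta=(\cos\theta,\sin\theta)$. By (\ref{small}) we can fix a small $\tau>0$ such that, on the circle $|w|=\tau$,
\[
r>0,\qquad \partial_\tau^2R_\nu<0,\qquad \partial_\tau R_\nu>\bar b\cdot e_\theta .
\]
The closed curve $\mathcal C(\theta)=\nabla R_\nu(\tau e^{i\theta})$ satisfies $(\mathcal C(\theta)-\bar b)\cdot e_\theta>0$, so it winds once around $\bar b$.

This curve meets its reflection $2\bar b-\mathcal C$. If it did not, the reflection would lie in a single component of the complement of $\mathcal C$. But the point of the reflection nearest to $\bar b$ would lie in the bounded component containing $\bar b$, and its farthest point would lie in the unbounded component. Thus there are $w',w''$ on the circle with
\[
\bar b=\tfrac12\nabla R_\nu(w')+\tfrac12\nabla R_\nu(w'').
\]

Divide the bath into two parts whose measures both tend to $\nu/2$. For instance, sort the triples $(X_j,Y_j,s_j)$ into $o(L)$ cells of vanishing diameter and halve each cell. Give the first part the field $b'=\frac L2\nabla R_\nu(w')$ and the second the field $b-b'$. Then $A=A'+A''$, and testing on product vectors gives $\sigma\leq\sigma'+\sigma''$.

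For the first part, $w'$ is a critical point of the limiting function $\varphi'$, and a short radial segment through it is admissible. By (\ref{norm}) and (\ref{W}),
\[
\sigma'\|W\|\leq\|A'W\|\leq2\exp\big(L\max\{\varphi'(w_0),\varphi'(w_1)\}+o(L)\big).
\]
On the other hand, (\ref{laplace}) gives $\|W\|=\exp(L\varphi'(w')+o(L))$. The value at $w'$ is strictly larger than those at the endpoints, so $\sigma'$ is exponentially small. The same argument applies to $\sigma''$, and Result 3 follows.

For the $XX$ model, $K$ is a disc and the threshold is
\[
\sqrt{(B^x)^2+(B^y)^2}=2\sum_js_j|X_j| .
\]
For spin-$1/2$ baths, this bound was identified in \cite{df22} as necessary for the bath to cancel the applied field. Result 3 shows that it is asymptotically sufficient as well.

\subsection{Integrable couplings}\label{sec:integrable}

We prove Result 4. Put $T=2\pi/\gamma$ when $\gamma>0$, and let $|\nu|$ be the total mass of $\nu$. Appendix~\ref{app:geometry} establishes the following statement for every non-zero measure $\nu$ on the allowed couplings with $Y^2-X^2=\gamma^2$.

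\emph{Let $\bar b=(\xi,\eta)$ lie in the interior of $K_\nu$, with $\xi,\eta\geq0$ and $\bar b\neq(0,\gamma|\nu|)$. Then $\varphi$ has exactly one critical point $w_*\in\Sigma$, and there is an admissible arc through it with $w_0=0$. If $\xi=0$ and $\eta<\gamma|\nu|$, the arc can be chosen with $w_1=T$. Otherwise it can be chosen with $\varphi(w_1)<0$.}

Applied to $\nu_L$, this gives the uniqueness claim of Result 4. Now take a convergent sequence. The hypotheses of Result 4 ensure that the statement also applies to its limit. The components of $\nabla R_{\nu_L}$ have the signs of $\sin\gamma x$ and $y$, or of $x$ and $y$ when $\gamma=0$. Since $b_1,b_2\geq0$, the point $w_L$ of (\ref{laplace}) lies in $\Sigma$ for large $L$. Hence $\Phi(w_L)=\mathcal I$, and
\[
\mathcal I/L\to\varphi(w_*)>\varphi(0)=0,\qquad \|W\|\asymp L^{-1/2}e^{\mathcal I}.
\]

Suppose first that $\bar b$ is off the segment $\xi=0$, $\eta\leq\gamma|\nu|$. Then $d\to\infty$, and $\|e^{w_1A}\|\to0$ by (\ref{norm}). It follows from (\ref{W}) that $A$ is invertible and
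\[
\sigma^{-1}=\|A^{-1}\|=(1+o(1))\|W\|,
\]
which gives (\ref{sharp}).

Suppose instead that $\xi=0$ and $\eta<\gamma|\nu|$. Because $\gamma$ is the same at every site, $e^{TA_j}=(-1)^{2s_j}$ for all $j$. So $AW$ is the scalar $(-1)^{N_s}e^{Tz}-1$. Since $W\neq0$, we obtain
\[
\sigma=\frac{|(-1)^{N_s}e^{Tz}-1|}{\|W\|},
\]
including the case where the numerator vanishes. Let $z_0=i\gamma(M-N_s/2)$ be the point nearest to $z$ with $M\in\mathbb Z$. For large $L$ we have $0\leq M\leq N_s$, so $|z-z_0|=d$. The numerator equals $|e^{T(z-z_0)}-1|$, where $\mathrm{Re}(z-z_0)\leq0$ and $|\mathrm{Im}(z-z_0)|\leq\gamma/2$. On this half-strip it is comparable to $\min(1,d)$. This completes the proof.

Two cases have closed forms. For $\beta>0$, zero in-plane field and odd $N_s$, the critical point is $w=\pi/\gamma$, and
\[
\sigma\asymp\sqrt L\,\prod_{j=1}^L\left(\frac{Y_j-X_j}{Y_j+X_j}\right)^{s_j}.
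\]
For the $XX$ model with all $X_j=X$, put $\varrho=\sqrt{(B^x)^2+(B^y)^2}/(N_sX)\in(0,1)$. Then
\[
\mathcal I=N_s\big(\arcosh(1/\varrho)-\sqrt{1-\varrho^2}\,\big).
\]

\section{Conclusion}\label{sec:conclusion}

We have shown that every dark state of a central spin coupled linearly to a bath is decoupled, coherent or polar, and we have constructed the bath states for all bilinear couplings. For the $XY$ model the field condition of \cite{vl25} extends to (\ref{condition}), for every central spin and without integrability. Integer central spins have in addition a large family of dark states at $B^z=0$. For a large bath, nearly dark states occupy a two-dimensional region of in-plane fields. By (\ref{lifetime}) they remain close to products for exponentially long times. For a spin-$1/2$ centre with integrable couplings, (\ref{polarisation}) and (\ref{sharp}) determine the polarisation deficit of the most polarised eigenstate up to a constant factor.

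Some questions remain. The two-sided estimate (\ref{sharp}) excludes neighbourhoods of the extreme fields $M=0,N_s$ in (\ref{old}) and does not cover non-integrable couplings. In both situations we have only the bounds of Result 3. For $s_0>1/2$ the nearly dark states are long-lived, but we have not shown that they are close to individual eigenstates.

\section{Appendix}

\subsection{Proof of the saddle point estimate}\label{app:laplace}

Near $w_*$ the function $r$ is smooth, so $\Phi/L\to\varphi$ there with all derivatives. The Hessian of $\varphi$ at $w_*$ is negative along the tangent to the arc, and has non-negative trace by subharmonicity. Its determinant is therefore negative. The implicit function theorem gives critical points $w_L\to w_*$ of $\Phi$. Write $\Phi_*=\Phi(w_L)$.

Translate the arc by $w_L-w_*$, and join its ends to $w_0$ and $w_1$ by straight segments. This does not change $W$, since the integrand is entire. Parametrise the new path as $w_L+\zeta(t)$ by arc length, with $\zeta(0)=0$. Its unit tangent $e=\zeta'(0)$ does not depend on $L$. Taylor's theorem near $t=0$, and uniform convergence elsewhere, give a constant $c>0$ such that
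\begin{equation}\label{gauss}
\Phi(w_L+\zeta(t))\leq\Phi_*-cLt^2
\end{equation}
on the whole path for large $L$. With (\ref{norm}), this proves the upper bound in (\ref{laplace}).

For the lower bound, choose a unit vector $\phi_j$ at each site that maximises $\|e^{w_LA_j}\phi_j\|$. Set $\phi=\bigotimes_j\phi_j$ and $\phi'=e^{-\Phi_*}e^{w_LA}\phi$. These are unit singular vectors of $e^{w_LA}$ for its largest singular value, so
\[
\braket{\phi'|e^{(w_L+\zeta)A}|\phi}=e^{\Phi_*}f(\zeta),\qquad f(\zeta)=e^{\zeta z}\prod_j\braket{\phi_j|e^{\zeta A_j}|\phi_j}.
\]
In particular $f(0)=1$ and
\begin{equation}\label{touch}
\log|f(\zeta)|\leq\Phi(w_L+\zeta)-\Phi_* .
\end{equation}
The $A_j$ are uniformly bounded and $z=O(L)$. Hence $\log f$ is holomorphic and of size $O(L)$ on a fixed disc about zero. Since $\nabla\Phi(w_L)=0$, inequality (\ref{touch}) forces $f'(0)=0$. Cauchy's estimates then give
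\[
\log f(\zeta(t))=-\tfrac12L\kappa_Lt^2+O(L|t|^3),\qquad |\kappa_L|\leq C,
\]
and (\ref{gauss}) together with (\ref{touch}) gives $\mathrm{Re}\,\kappa_L\geq2c$.

Rescale $t$ by $\sqrt L$. The same two inequalities supply a Gaussian majorant, so dominated convergence yields
\[
\sqrt L\,e^{-\Phi_*}\braket{\phi'|W|\phi}=e\sqrt{2\pi/\kappa_L}+o(1).
\]
The right side is bounded away from zero, which proves the lower bound.

\subsection{The saddle point for integrable couplings}\label{app:geometry}

We prove the statement used in Sect.~\ref{sec:integrable}. For $\gamma=0$ the function $R_\nu=\int2\arsinh(X|w|/2)\,d\nu$ is radial. Its second radial derivative is negative, and its first decreases from the radius of $K_\nu$ to zero. So there is a unique critical point, lying on the ray through $\bar b$. Along this ray $\varphi\to-\infty$, and a long enough initial segment is admissible. From now on let $\gamma>0$.

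\subsubsection*{A family of curves.}

Consider the curves $(\tilde x,\tilde y)=\rho(\cos\theta,\sin\theta)$ in $\Sigma$, for $0\leq\theta\leq\pi/2$. On such a curve $r=2\arsinh(k\rho)$, where $k^2=X^2+\gamma^2\sin^2\theta$. For $x<T/2$, differentiation gives
\begin{equation}\label{g}
\frac12\cosh\frac{\gamma y}{2}\,\frac{d\varphi}{d\rho}
=\int k\sqrt{\frac{1+\gamma^2\rho^2\sin^2\theta}{1+k^2\rho^2}}\,d\nu-\xi\cos\theta\,\frac{\cosh(\gamma y/2)}{\cos(\gamma x/2)}-\eta\sin\theta .
\end{equation}
Since $k>\gamma\sin\theta$ and $\xi\geq0$, the right side has negative derivative for $\rho>0$. Any stationary point of $\varphi$ on the curve with $x<T/2$ is therefore its unique maximum on that curve, and has negative second derivative.

\subsubsection*{Existence and uniqueness.}

With $\Lambda=X^2\tilde x^2+Y^2\tilde y^2$, we have
\[
\nabla r=\frac{\big(X^2\tilde x\cos(\gamma x/2),\ Y^2\tilde y\cosh(\gamma y/2)\big)}{\sqrt{\Lambda(1+\Lambda)}} .
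\]
On each edge of $\Sigma$ one component vanishes, and the other is strictly monotone:
\begin{align*}
y=0:&\quad \partial_xr=X\sqrt{\frac{1-\gamma^2\tilde x^2}{1+X^2\tilde x^2}}&&\text{decreases from $X$ to $0$},\\
x=T/2:&\quad \partial_yr=\frac{\gamma Y\tilde y}{\sqrt\Lambda}&&\text{increases from $0$ to $\gamma$},\\
x=0:&\quad \partial_yr=Y\sqrt{\frac{1+\gamma^2\tilde y^2}{1+Y^2\tilde y^2}}&&\text{decreases from $Y$ to $\gamma$}.
\end{align*}
So $\nabla R_\nu$ maps the edges bijectively onto the parts of the two non-negative half-axes that are interior to $K_\nu$, with the point $(0,\gamma|\nu|)$ omitted.

In the interior of $\Sigma$ both components of $\nabla r$ are positive. Moreover $\gamma<Y$ gives
\[
\Big(\frac{\partial_xr}{X}\Big)^2+\Big(\frac{\partial_yr}{Y}\Big)^2=\frac{\Lambda+\gamma^2(Y^2\tilde y^4-X^2\tilde x^4)}{\Lambda+\Lambda^2}<1 .
\]
Hence $\nabla R_\nu$ maps the interior of $\Sigma$ into the open convex set $\Omega=\mathrm{int}\,K_\nu\cap\{\xi,\eta>0\}$.

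At an interior point $w$, apply (\ref{g}) with $(\xi,\eta)=\nabla R_\nu(w)$. It shows that the Hessian of $R_\nu$ has a negative direction, so by subharmonicity its determinant is negative. The map $\nabla R_\nu$ is thus a local diffeomorphism.

It is also proper as a map into $\Omega$. As $w$ approaches an edge, or as $y\to\infty$, the image approaches a coordinate axis. As $w\to0$, the image approaches $\partial K_\nu$ by (\ref{small}). A proper local diffeomorphism from a connected set to a convex open set is a covering of a simply connected space, and so is a bijection. This proves that $w_*=(x_*,y_*)$ exists and is unique.

\subsubsection*{The admissible arc.}

If $x_*=0$, then $\xi=0$ and $\eta>\gamma|\nu|$. On the positive $y$-axis $\varphi=(\gamma|\nu|-\eta)y+O(1)\to-\infty$. By (\ref{g}), a long enough initial segment of the axis is admissible and has $\varphi(w_1)<0$.

If $x_*>0$, take the curve of the family through $w_*$ and continue it by reflection in the line $x=T/2$. This gives the smooth arc
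\[
\sinh(\gamma y/2)=\tan\theta\,\sin(\gamma x/2),\qquad 0\leq x\leq T,
\]
from $0$ to $T$. On it we have
\[
\varphi(T-x,y)=\varphi(x,y)-\xi(T-2x).
\]
Suppose that $x_*<T/2$, so that $\xi>0$. By (\ref{g}), $w_*$ is the unique maximum on the first half of the arc and is non-degenerate. The last identity shows that the values on the second half are smaller. The arc is admissible, and $\varphi(T)=-\xi T<0$.

Finally suppose that $x_*=T/2$, which is exactly the case $\xi=0$, $\eta<\gamma|\nu|$. Then $\varphi$ is a smooth function of $(\tilde x,\tilde y)$ near $w_*$, with $\partial_{\tilde y}\varphi=0$ and $\partial_{\tilde x}\varphi>0$ at $w_*$. So $d\varphi/d\rho>0$ at the largest value $\rho_*$ of $\rho$. Since the right side of (\ref{g}) is decreasing, $d\varphi/d\rho>0$ for all smaller $\rho$ as well. Along the arc $\rho=\rho_*\sin(\gamma x/2)$, which has a unique non-degenerate maximum at $x=T/2$. The arc is therefore admissible, with $w_1=T$.

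\end{document}
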